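# A short proof that random $k$-out subgraphs have long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let every vertex of a graph of minimum degree $m$ choose $k$ random neighbours. Frieze and Johansson proved that, if $k\ge k_\varepsilon$, then with high probability the chosen edges contain a cycle of length at least $(1-\varepsilon)m$. We prove this using one deterministic lemma and one random red/blue colouring. The proof uses no concentration inequality or branching process, and it gives failure probability $e^{-n}$ for $k\ge160/\varepsilon^2$, where $n$ is the number of vertices. We also give short proofs of their Hamiltonicity and connectivity theorems.

## 1. Introduction

Let $G$ be a finite simple graph on a set $V$ of $n$ vertices. Each vertex makes $k$ *choices*, each a uniformly random neighbour in $G$. The chosen edges, with directions and repetitions ignored, form the graph $G_k$.

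Unless stated otherwise, all $kn$ choices are independent. Our results on cycles then also hold for choices without replacement, since each vertex can enlarge its chosen set to a uniformly random set of $k$ neighbours. We write $x_+=\max(x,0)$, and "w.h.p." means with probability tending to $1$.

### Previous results

Frieze and Johansson [5, Theorem 4] proved the following. For every $\varepsilon>0$ there is $k_\varepsilon$ such that, if $k\ge k_\varepsilon$ and $\delta(G)\ge m\to\infty$, then w.h.p. $G_k$ has a cycle of length at least $(1-\varepsilon)m$. We take this as the main theorem of [5], and we know of no other proof of it.

Their proof first finds a long path. It then runs a modified depth-first search with four colours of edges and three classes of vertices, in epochs indexed by binary strings. The epochs are compared with a Galton–Watson process, and a case analysis closes the cycle.

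There is a parallel line of work on $G_p$, in which each edge of $G$ is kept independently with probability $p$. Krivelevich, Lee and Sudakov [7] found a cycle of length $(1-o(1))m$ when $pm\to\infty$, and Riordan [9] gave a much shorter proof. For $p=c/m$, Ehard and Joos [3] obtained length $(1-O(c^{-1/5}))m$. Recently Christoph, Müyesser and Wigderson [2] extended the theorem of [7] to average degree, using a structure theorem and the regularity lemma. These results do not apply directly to $G_k$, whose edges are dependent and may have probability far below $1/m$.

### What is new

Our main contribution is a short, self-contained proof of the following explicit form of the Frieze–Johansson theorem.

**Theorem 1.** *Let $m$ be an integer, let $\delta(G)\ge m$, and let $0<\varepsilon<1$ satisfy $(1-\varepsilon)m\ge2$. Then*
$$\Pr\big(G_k\text{ has no cycle longer than }(1-\varepsilon)m\big)\le \exp\!\big((3-\varepsilon^2k/40)\,n\big).$$
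*In particular, this probability is at most $e^{-n}$ when $k\ge160/\varepsilon^2$.*

Since $n>m$, this implies [5, Theorem 4]. Applying it with $\varepsilon/2$ and deleting an edge of the cycle gives the long path theorem [5, Theorem 3].

The idea is that, in a graph with no long cycle, some $2n$ edges determine a list of possible neighbours for every vertex, and many of these lists are too short. It is exponentially unlikely that all the other choices fall in their lists.

We therefore never analyse a random search or build the cycle step by step. In particular, we need neither the well-behaved tree path nor the chain of overlapping chords of Riordan's proof. The same argument applies to $G_p$, where it improves the error term of [3] to $O(c^{-1/2})$ (Corollary 3).

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is independent of them and reproves the two remaining theorems of [5].

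### Sources of ideas

The use of a depth-first search forest comes from [7]. Singling out vertices with few descendants, and counting ancestor–descendant pairs, come from [9]. Closing a cycle with two crossing chords is the classical device of Dirac and Ore. The colouring step is a form of the argument of Fenner and Frieze [4]. The principle that a few edges confine all the others underlies the container method [6] and stable sample compression [1].

## 2. Graphs with no long cycle have short lists

**Lemma 2.** *Let $2\le L<m$ be integers. To each graph $H$ on $V$ with no cycle longer than $L$ one can assign lists $S_H(u)\subseteq V$, for $u\in V$, and a spanning subgraph $F_H$ with at most $2n$ edges, such that:*

*(a) every neighbour of $u$ in $H$ lies in $S_H(u)$;*

*(b) every graph $R$ with $F_H\subseteq R\subseteq H$ has the same lists as $H$;*

*(c) $\displaystyle\sum_{u\in V}\big(m-|S_H(u)|\big)_+\ge\frac{(m-L)^2\,n}{20m}$.*

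**Proof.** Fix an order on $V$. Run depth-first search on $H$, always taking the least available vertex, and let $T$ be the resulting rooted spanning forest. Every edge of $H$ joins a vertex to one of its ancestors, because the search does not retreat from a vertex that has an unvisited neighbour. Distances below are measured in $T$, and no vertex is its own ancestor or descendant.

For each non-root $v$, take the edge of $H$ from $v$ to its most distant adjacent ancestor, and let $\ell(v)$ be that distance. Put $\ell(v)=0$ for roots. As $H$ has no cycle longer than $L$, we have $\ell(v)<L$. Let $F_H$ consist of $T$ and these edges. The list $S(u)=S_H(u)$ consists of

- the ancestors of $u$ within distance $\ell(u)$, and
- for each child $v$ of $u$, the vertices $w$ of the subtree rooted at $v$ with $\operatorname{dist}(u,w)\le L-\ell(v)$.

*Proof of (a).* Adjacent ancestors of $u$ lie in $S(u)$ by definition. Suppose that $uw\in E(H)$, where $w$ is in the subtree rooted at a child $v$ of $u$. Let $a$ be the ancestor of $v$ at distance $\ell(v)$. The tree paths from $a$ to $u$ and from $v$ to $w$ are disjoint, and they have $\ell(v)$ and $\operatorname{dist}(u,w)$ vertices respectively. Unless both are single vertices, the edges $uw$ and $va$ join them into a cycle. In either case $\ell(v)+\operatorname{dist}(u,w)\le L$, so $w\in S(u)$.

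*Proof of (b).* Deleting edges outside $T$ changes no move of the search. Deleting edges outside $F_H$ also changes no value of $\ell$. The lists depend only on $T$ and $\ell$.

*Proof of (c).* Let $D$ be the sum in (c), and put $g=m-L\ge1$. Let $X$ be the set of vertices with fewer than $g/2$ descendants. Each $u\in X$ has $|S(u)|\le L+g/2$, so
$$D\ge g|X|/2. \tag{1}$$

Descendants of vertices of $X$ lie in $X$, so $T-X$ is a rooted forest. Each of its leaves (childless vertices) has at least $g/2$ descendants in $X$, and these sets of descendants are disjoint. Thus $T-X$ has at most $2|X|/g$ leaves, and hence at most $2|X|/g$ vertices with two or more children. Cutting the edges from the latter vertices to their children splits $T-X$ into
$$b\le4|X|/g$$
downward paths. Discard the lowest $L$ vertices of each path, or the whole path if it is shorter. The set $A$ of remaining vertices satisfies $|A|\ge n-|X|-Lb$.

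For $u\in A$, let $u'$ be the next vertex down its path. Let $x(u)$ be the number of descendants of $u$ in $X$ within distance $L$. All other descendants of $u$ within distance $L$ lie on its path, so
$$|S(u)|\le \ell(u)+\big(L-\ell(u')\big)+x(u).$$
Sum this over $A$. The terms $\ell(u)-\ell(u')$ telescope to at most $L$ on each path. Also $\sum_{u\in A}x(u)\le L|X|$, since a vertex has at most $L$ ancestors within distance $L$. Therefore
$$
\begin{aligned}
D\ \ge\ \sum_{u\in A}\big(m-|S(u)|\big)
&\ \ge\ g|A|-Lb-L|X|\\
&\ \ge\ gn-m|X|-(g+1)Lb\\
&\ \ge\ gn-9m|X|.
\end{aligned}
$$
With (1), this gives $gn\le D+18mD/g\le 19mD/g$, which proves (c). ∎

## 3. Proof of Theorem 1

Put $L=\lfloor(1-\varepsilon)m\rfloor$, and call a graph on $V$ *bad* if it has no cycle longer than $L$. For a bad graph $H$, give each of the $k$ choices belonging to a vertex $u$ the *$H$-weight*
$$q_H(u)=\big(1-|S_H(u)|/m\big)_+\in[0,1].$$
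A random neighbour of $u$ lies in $S_H(u)$ with probability at most $1-q_H(u)\le e^{-q_H(u)}$. By Lemma 2(c), the $kn$ choices have total $H$-weight at least $\varepsilon^2kn/20$. Put
$$t=\varepsilon^2kn/40-n.$$

Colour each choice red or blue by an independent fair coin, and let $R$ be the graph formed by the red choices. Let $\mathcal E$ be the event that

1. $R$ is bad;
2. the blue choices have total $R$-weight at least $t$;
3. every blue choice of every vertex $u$ lands in $S_R(u)$.

We estimate $\Pr(\mathcal E)$ in two ways.

*Reveal the colours and the red choices first.* This determines $R$ and decides conditions 1 and 2. If they hold, then condition 3 has probability at most $e^{-t}$, since the blue choices are still independent and uniform. Hence
$$\Pr(\mathcal E)\le e^{-t}.$$

*Reveal all the choices first.* Suppose that $H=G_k$ is bad. Mark at most $2n$ choices that produce the edges of $F_H$. With probability at least $4^{-n}$ they are all red. The unmarked choices have total $H$-weight at least $2t$. So, independently and by symmetry, the blue ones among them have $H$-weight at least $t$ with probability at least $1/2$.

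If both events occur, then $F_H\subseteq R\subseteq H$. Thus $R$ is bad and, by (b), has the same lists and weights as $H$. Condition 2 follows, and condition 3 follows from (a). Hence
$$\Pr(\mathcal E)\ge\tfrac12\,4^{-n}\Pr(G_k\text{ is bad}).$$

Combining the two estimates, and using $n\ge2$, we get
$$\Pr(G_k\text{ is bad})\le2(4e)^ne^{-\varepsilon^2kn/40}\le\exp\!\big((3-\varepsilon^2k/40)\,n\big). \qquad ∎$$

**Corollary 3.** *Under the hypotheses of Theorem 1, and for $0\le p\le1$, the probability that $G_p$ has no cycle longer than $(1-\varepsilon)m$ is at most $\exp((3-\varepsilon^2pm/80)n)$. For $p=c/m$ and $\varepsilon=18/\sqrt c$, this is at most $e^{-n}$.*

**Proof.** Replace the choices by independent trials, one for each ordered pair $(u,w)$ of adjacent vertices. The trial produces the edge $uw$ with probability $p/2$, and otherwise produces nothing. The resulting graph can be coupled to lie inside $G_p$.

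Give the trial $(u,w)$ the $H$-weight $p/2$ if $w\notin S_H(u)$, and $0$ otherwise. This is the probability that it gives $u$ a neighbour outside its list. By (c), the total weight is at least $\varepsilon^2(pm/2)n/20$. Let condition 3 say that no blue trial $(u,w)$ with $w\notin S_R(u)$ succeeds. The two estimates above now hold with $pm/2$ in place of $k$. ∎

## 4. The theorems for dense graphs

In this section $\varepsilon>0$ is fixed, $\delta(G)\ge(\frac12+\varepsilon)n$, and $n\to\infty$. We use the following observation repeatedly.

> $(*)$ A random neighbour of a given vertex lies in a given set of size $s$ with probability at most $2s/n$. If $s\le n/2$, this probability is also at most $1-\varepsilon$.

### Hamiltonicity

Write $N_F(Y)$ for the set of vertices outside $Y$ that have a neighbour in $Y$ in the graph $F$. We use one classical result.

**Pósa's lemma [8].** *Let $P$ be a longest path of a graph $F$, with an end $x$. There is a nonempty set $Y$ with $|N_F(Y)|<2|Y|$ such that, for each $y\in Y$, the graph $F$ has an $x$–$y$ path with vertex set $V(P)$.*

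**Theorem 4** ([5, Theorem 2]). *If $k\ge5+3\lceil1000/\varepsilon\rceil$, then w.h.p. $G_k$ is Hamiltonian.*

As in [5], we use expansion and the colouring argument of [4]. The simplification is in the last step, where a union bound replaces the two types of endpoints and the Chernoff estimates.

**Proof.** By monotonicity we may take $k=5+3r$, where $r=\lceil1000/\varepsilon\rceil$. Put $H=G_k$ and $\alpha=1/400$.

*Expansion.* Let $H_0$ be formed by the first five choices of each vertex. By $(*)$, the probability that some set $Y$ with $|Y|\le\alpha n$ has $|N_{H_0}(Y)|<2|Y|$ is at most
$$\sum_{1\le s\le\alpha n}\binom ns\binom n{2s}\Big(\frac{6s}n\Big)^{5s}\le\sum_{1\le s\le\alpha n}\Big(\frac{200s}n\Big)^{2s}=o(1).$$
From now on, condition on an $H_0$ with no such set. Its components have more than $\alpha n$ vertices each. If $H$ is disconnected, then some nonempty union of these components has size at most $n/2$ and contains all the choices of its vertices. This has probability at most $2^{1/\alpha}(1-\varepsilon)^{\alpha n}=o(1)$. It remains to bound the probability of the event $\mathcal B$ that $H$ is connected but not Hamiltonian.

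*Colouring.* Split the other $3r$ choices of each vertex, independently and uniformly, into three rounds of $r$. Let $F$ be $H_0$ together with round one. Let $\mathcal E$ be the event that $\mathcal B$ holds and $F$ contains a longest path of $H$.

Given all the choices, a fixed longest path of $H$ is produced by fewer than $n$ of them, with at most two at each vertex. It therefore lies in $F$ with probability at least $\big(\frac{r-1}{3r-1}\big)^n\ge4^{-n}$. Thus $\Pr(\mathcal B)\le4^n\Pr(\mathcal E)$.

*Closing a cycle.* Now reveal only the split and round one, and fix a longest path $P$ of $F$. Two applications of Pósa's lemma give a set $X$ and sets $Y_x$ for $x\in X$, all larger than $\alpha n$, such that for each $y\in Y_x$ there is an $x$–$y$ path $P_{xy}$ in $F$ with vertex set $V(P)$. Direct $P_{xy}$ from $x$ to $y$.

On $\mathcal E$ these are longest paths of $H$, so every choice of each such $y$ lies in $V(P)$. Moreover, on $\mathcal E$ no cycle of $H$ has vertex set $V(P)$. Such a cycle would either be Hamiltonian or, by connectivity, give a longer path.

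Reveal round two. For each $x\in X$, define a set $Z_x$ as follows: whenever some $y\in Y_x$ chooses $w\in V(P)$ in round two, put the successor $z$ of $w$ on $P_{xy}$ into $Z_x$. Then $P_{xy}-wz+wy$ is an $x$–$z$ path with vertex set $V(P)$. So on $\mathcal E$, no choice of $x$ lies in $Z_x$.

Fix $x\in X$ and a set $Z$ with $|Z|\le n/2$. If $\mathcal E$ holds and $Z_x=Z$, then every round-two choice of every $y\in Y_x$ lies among the at most $n/2$ predecessors of $Z$ on $P_{xy}$. By $(*)$, this has probability at most $(1-\varepsilon)^{r\alpha n}$. There are at most $n2^n$ pairs $(x,Z)$.

If instead $|Z_x|>n/2$ for every $x\in X$, then $\mathcal E$ requires every round-three choice of every $x\in X$ to lie in $V\setminus Z_x$. This also has probability at most $(1-\varepsilon)^{r\alpha n}$. Since $\varepsilon r\alpha\ge5/2>\log8$, we conclude that
$$\Pr(\mathcal B)\le4^n(n2^n+1)e^{-\varepsilon r\alpha n}=o(1). \qquad ∎$$

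### Connectivity

Here each vertex chooses $k$ distinct neighbours, which guarantees minimum degree at least $k$. With replacement, a vertex that repeats a choice and is chosen by nobody would have degree less than $k$.

**Theorem 5** ([5, Theorem 1] for bounded $k$). *If $2\le k\le n^{1/6}$ and the choices are made without replacement, then w.h.p. $G_k$ is $k$-connected.*

**Proof.** If $G_k$ is not $k$-connected, then there are a set $A$ of $k-1$ vertices and a component of $G_k-A$ whose vertex set $S$ has size $s\le n/2$. All choices from $S$ lie in $S\cup A$, and $s\ge2$ because $\delta(G_k)\ge k$.

The probability that such a pair $(A,S)$ exists with $s\le n^{1/5}$ is at most
$$\sum_{2\le s\le n^{1/5}}n^{k-1+s}\Big(\frac{2(s+k)}n\Big)^{ks}\le\sum_{s\ge2}\Big[n\big(16n^{-3/5}\big)^s\Big]^{k-1}=o(1),$$
where we used $2(s+k)\le4n^{1/5}$ and $k\le2(k-1)$.

For larger $s$, reveal only the first choice of each vertex, forming $G_1$. Each component of $G_1$ contains a directed cycle of first choices, possibly of length two. A given vertex lies on such a cycle of length $j$ with probability at most $2/n$, since the last step must return to it. So the expected number of components is at most $\sum_{j\le n}2/j=O(\log n)$. Also, the probability that some vertex is the first choice of at least $j$ vertices is at most $n2^j/j!$.

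Hence w.h.p. the number of components of $G_1$ and its maximum degree are both at most $\log^2n$. Condition on first choices with these properties. Each graph $G_1-A$ then has at most $k\log^2n$ components, and $S$ must be a union of them. This leaves at most $n^k2^{k\log^2n}$ candidates for $(A,S)$.

For each candidate, the second choices of the vertices of $S$ leave $S\cup A$ independently, each with probability at least $(\varepsilon n-k)/n\ge\varepsilon/2$. So the probability that some candidate with $s>n^{1/5}$ survives is at most
$$n^k\,2^{k\log^2n}\exp(-\varepsilon n^{1/5}/2)=o(1). \qquad ∎$$
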